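\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\TC}{T\mbox{-}\,\cc}
\newcommand{\coT}{\mathrm{co}T}
\newcommand{\labela}{\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}}
\newcommand{\labeli}{\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}}

\begin{document}
\title{Hopf monads and premodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two basic theorems of Brugui\`eres and Virelizier on Hopf monads: the characterization of antipodes by the existence of duals of modules, and the decomposition of Hopf modules. The idea is to drop the module axioms and to take duals in the resulting larger monoidal category. The axioms then follow from the uniqueness of duals, so that no property of the antipode beyond its definition has to be established.
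\end{abstract}
\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section*{Introduction}

In 2002, Moerdijk \cite{Moer} determined when the tensor product of a monoidal category $\cc$ lifts to the category $\TC$ of modules over a monad $T$: the monad must be comonoidal, or, in current terms, a bimonad. Four years later, with quantum invariants of $3$-manifolds in view, Brugui\`eres and Virelizier \cite{BV} introduced antipodes for bimonads, and with them Hopf monads. Their theory rests on two theorems. The first \cite[Theorem~3.8]{BV} says that, when $\cc$ has right duals, $T$ has a right antipode $s$ if and only if $\TC$ has right duals, the dual of a module being
\begin{equation*}
(M,r)^\vee=\bigl(M^\vee, s_M T(r^\vee)\bigr).
\end{equation*}
The second \cite[Theorems~4.5 and~4.6]{BV} extends Sweedler's fundamental theorem: a Hopf module is free on its coinvariants, provided that these exist and are preserved by $T$.

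The original proofs are computational. In the first, the difficulty is that $s_MT(r^\vee)$ must be shown to be associative. This amounts to the anti-multiplicativity of the antipode \cite[Theorem~3.7]{BV}, which takes a long calculation. The second proof builds an inverse by hand from the antipode and needs several further pages of identities. Willerton \cite{Wil} recast the first proof in surface diagrams, obtaining what he describes as a minor simplification. Brugui\`eres, Lack and Virelizier \cite{BLV} later placed both theorems in a wider theory. They relate antipodes to fusion operators through internal Homs and a classification of liftings of adjunctions, and they obtain the decomposition of Hopf modules by descent. Mesablishvili and Wisbauer \cite{MW} and Aguiar and Chase \cite{AC} derive generalizations of the latter result from Galois entwinings and from Beck's comonadicity theorem.

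Our purpose is to prove both theorems with neither the calculations nor the general theory.

Why is the dual of a module a module? Call \emph{premodule} an object $M$ with a morphism $r\co TM\to M$ subject to no axiom. Premodules over any comonoidal endofunctor form a monoidal category, and the two axioms of an antipode say that each module $(M,r)$ has a dual \emph{premodule} $(M^\vee,a)$. Now $T^2$ is comonoidal too. The two morphisms
\begin{equation*}
a\,\mu_{M^\vee},\ a\,T(a)\co T^2(M^\vee)\to M^\vee
\end{equation*}
are dual to $r\mu_M$ and to $rT(r)$ respectively. Since $r\mu_M=rT(r)$ and duals are unique, $a$ is associative. This argument replaces the proof of anti-multiplicativity, and it is the main point of the paper. We know of no earlier use of it for Hopf monads.

Why is a Hopf module free? Because a module $M$ has a dual, $M\otimes T\un$ is the free module on $M$. Under this identification, $T$ carries the pair of arrows defining the coinvariants of $M$ to a pair whose equalizer is $M$ itself.

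The other ingredients are classical. The description of $\TC$ by equations inside the category of premodules is standard, see \cite{AR}. The freeness of $M\otimes T\un$ is the usual projection formula for an object with a dual (compare \cite{FHM}); it is the invertibility of a Hopf operator of \cite{BLV}. The final comparison of equalizers is the idea behind Beck's theorem \cite[VI.7]{ML}, and so also underlies \cite{BLV,MW,AC}. What we gain at this step is that it reduces to one diagram, checked on generators, with no comonads, distributive laws or descent theorems. The two main proofs quote nothing beyond the Yoneda lemma and the elementary properties of free modules and duals recalled below.

Section~\ref{sect-bimonads} sets up bimonads and premodules. Section~\ref{sect-hopf} proves the theorem on antipodes, and Section~\ref{sect-hmod} the theorem on Hopf modules. Section~\ref{sect-appl} draws two quick consequences.

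\subsection*{Conventions and notations}
Throughout, $(\cc,\otimes,\un)$ is a strict monoidal category. We write $TX$ for $T(X)$, and $X\otimes f$ for $\id_X\otimes f$. Statements are given in their right-handed form; the left-handed form is the same statement for the reversed tensor product. Results of \cite{BV} are numbered as in the preprint of April 2006.

\section{Bimonads}\label{sect-bimonads}

In this section, we describe the modules over a bimonad as the premodules on which certain strict monoidal functors agree.

\subsection{Comonoidal endofunctors}
An endofunctor $L$ of $\cc$ is \emph{comonoidal} when it is given a natural transformation $L_2(X,Y)\co L(X\otimes Y)\to LX\otimes LY$ and a morphism $L_0\co L\un\to\un$ with
\begin{gather*}
\bigl(LX\otimes L_2(Y,Z)\bigr)L_2(X,Y\otimes Z)=\bigl(L_2(X,Y)\otimes LZ\bigr)L_2(X\otimes Y,Z),\\
(LX\otimes L_0)L_2(X,\un)=\id_{LX}=(L_0\otimes LX)L_2(\un,X).
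\end{gather*}
The identity functor $1_\cc$ is comonoidal, with identities as structure morphisms. If $T$ is comonoidal, so is $T^2$, with
\begin{equation*}
(T^2)_2(X,Y)=T_2(TX,TY)\,T(T_2(X,Y)) \quad\text{and}\quad (T^2)_0=T_0\,T(T_0).
\end{equation*}
A natural transformation $\alpha\co L\to T$ is \emph{comonoidal} if
\begin{equation}\label{comon}
T_2(X,Y)\,\alpha_{X\otimes Y}=(\alpha_X\otimes\alpha_Y)\,L_2(X,Y) \quad\text{and}\quad T_0\,\alpha_\un=L_0.
\end{equation}
A \emph{bimonad} is a monad $(T,\mu,\eta)$ on $\cc$ in which $T$, $\mu\co T^2\to T$ and $\eta\co 1_\cc\to T$ are comonoidal.

\subsection{Premodules}
Let $L$ be a comonoidal endofunctor of $\cc$. An \emph{$L$-premodule} is a pair $(M,r)$, where $r\co LM\to M$ is any morphism. A morphism $f\co M\to N$ is \emph{linear} from $(M,r)$ to $(N,r')$ if $fr=r'L(f)$. Premodules and linear morphisms form a category $\Pre(L)$. The naturality of $L_2$ and the two axioms above make it strict monoidal, with unit $(\un,L_0)$ and product
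\begin{equation*}
(M,r)\otimes(N,r')=\bigl(M\otimes N,(r\otimes r')L_2(M,N)\bigr).
\end{equation*}
In particular, composites and tensor products of linear morphisms are linear.

\begin{lem}\label{lem-functors}
Let $T$ be a bimonad. The following assignments, which leave morphisms unchanged, are strict monoidal functors:
\begin{align*}
&\Pre(T)\to\Pre(T^2), && (M,r)\mapsto(M,r\mu_M) \quad\text{and}\quad (M,r)\mapsto(M,rT(r));\\
&\Pre(T)\to\Pre(1_\cc), && (M,r)\mapsto(M,r\eta_M) \quad\text{and}\quad (M,r)\mapsto(M,\id_M).
\end{align*}
\end{lem}

\begin{proof}
If $\alpha\co L\to T$ is comonoidal, then $(M,r)\mapsto(M,r\alpha_M)$ preserves linear morphisms by naturality of $\alpha$, and preserves products and the unit by \eqref{comon}. This settles the two functors on the left. The last functor is clear. For the remaining one, $fr=r'T(f)$ implies $frT(r)=r'T(r')T^2(f)$, the unit goes to $(\un,T_0T(T_0))$, and the naturality of $T_2$ gives
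\begin{equation*}
(r\otimes r')T_2(M,N)\,T\bigl((r\otimes r')T_2(M,N)\bigr)=\bigl(rT(r)\otimes r'T(r')\bigr)(T^2)_2(M,N). \qedhere
\end{equation*}
\end{proof}

\subsection{Modules}
A \emph{$T$-module} is a $T$-premodule $(M,r)$ with $r\mu_M=rT(r)$ and $r\eta_M=\id_M$, that is, one on which both pairs of functors of Lemma~\ref{lem-functors} agree. The $T$-modules therefore form a full monoidal subcategory $\TC$ of $\Pre(T)$. We denote its Hom sets by $\Hom_T$.

The \emph{free module} on an object $X$ is $FX=(TX,\mu_X)$. For any module $(P,p)$, the map
\begin{equation}\label{free}
\Hom_T\bigl(FX,(P,p)\bigr)\to\Hom_\cc(X,P),\quad g\mapsto g\,\eta_X,
\end{equation}
is a bijection, with inverse $f\mapsto pT(f)$. Morphisms of the form $T(f)$ or $\mu_X$ are linear between free modules.

\section{Hopf monads}\label{sect-hopf}

In this section, we show that an antipode exists exactly when the modules have duals.

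\subsection{Autonomous categories}
A \emph{right dual} of an object $X$ is an object $X^\vee$ with morphisms $\ev_X\co X\otimes X^\vee\to\un$ and $\coev_X\co\un\to X^\vee\otimes X$ such that
\begin{equation*}
(\ev_X\otimes X)(X\otimes\coev_X)=\id_X \quad\text{and}\quad (X^\vee\otimes\ev_X)(\coev_X\otimes X^\vee)=\id_{X^\vee}.
\end{equation*}
It is unique up to an isomorphism compatible with $\ev$ and $\coev$, and it gives bijections
\begin{equation}\label{transpose}
\Hom(X\otimes Y,Z)\to\Hom(Y,X^\vee\otimes Z),\quad g\mapsto(X^\vee\otimes g)(\coev_X\otimes Y).
\end{equation}
A monoidal category is \emph{right autonomous} if all its objects have right duals. From now on, $\cc$ is right autonomous and duals in $\cc$ are chosen. The dual of $f\co X\to Y$ is
\begin{equation}\label{dualmor}
f^\vee=(X^\vee\otimes\ev_Y)(X^\vee\otimes f\otimes Y^\vee)(\coev_X\otimes Y^\vee)\co Y^\vee\to X^\vee.
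\end{equation}
This defines a contravariant functor, and
\begin{equation}\label{slide}
\ev_Y(f\otimes Y^\vee)=\ev_X(X\otimes f^\vee),\qquad (X^\vee\otimes f)\coev_X=(f^\vee\otimes Y)\coev_Y.
\end{equation}

\subsection{Antipodes}
Following \cite{BV}, a \emph{right antipode} for a bimonad $T$ on $\cc$ is a natural transformation $s_X\co T((TX)^\vee)\to X^\vee$ such that
\begin{align}
T_0\,T\bigl(\ev_X(X\otimes\eta_X^\vee)\bigr)&=\ev_{TX}\bigl(TX\otimes s_{TX}T(\mu_X^\vee)\bigr)\,T_2(X,(TX)^\vee),\label{ant1}\\
(X^\vee\otimes\eta_X)\,\coev_X\,T_0&=(s_X\otimes\mu_X)\,T_2((TX)^\vee,TX)\,T(\coev_{TX}).\label{ant2}
\end{align}
Naturality means that $f^\vee s_Y=s_XT((Tf)^\vee)$ for $f\co X\to Y$. A bimonad with a right antipode is a \emph{right Hopf monad}.

\begin{thm}[Brugui\`eres and Virelizier]\label{thm-antipode}
For a bimonad $T$ on a right autonomous category $\cc$, the following are equivalent:
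\begin{enumerate}\labeli
\item $T$ has a right antipode $s$;
\item $\TC$ is right autonomous;
\item every free $T$-module has a right dual in $\TC$.
\end{enumerate}
In that case $s$ is unique, and $(M^\vee,s_MT(r^\vee))$, together with $\ev_M$ and $\coev_M$, is a right dual of the module $(M,r)$. The same holds with `left' in place of `right'.
\end{thm}

The proof occupies the next two subsections.

\subsection{Dual actions}
Let $L$ be a comonoidal endofunctor of $\cc$. A \emph{dual action} for an $L$-premodule $(M,r)$ is a morphism $a\co L(M^\vee)\to M^\vee$ for which $\ev_M$ and $\coev_M$ are linear, that is,
\begin{align}
L_0\,L(\ev_M)&=\ev_M\,(r\otimes a)\,L_2(M,M^\vee),\label{lin1}\\
\coev_M\,L_0&=(a\otimes r)\,L_2(M^\vee,M)\,L(\coev_M).\label{lin2}
\end{align}

\begin{lem}\label{lem-unique}
Let $a$ and $a'$ be dual actions for $L$-premodules $(M,r)$ and $(N,r')$. If $f\co(M,r)\to(N,r')$ is linear, so is $f^\vee\co(N^\vee,a')\to(M^\vee,a)$. In particular, a premodule has at most one dual action.
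\end{lem}

\begin{proof}
Formula \eqref{dualmor} writes $f^\vee$ as a composite of linear morphisms. For uniqueness, take $f=\id_M$: the linearity of $\id_{M^\vee}$ reads $a'=a$.
\end{proof}

\begin{lem}\label{lem-key}
Let $T$ be a bimonad and $(M,r)$ a $T$-module. If $a$ is a dual action for $(M,r)$, then $(M^\vee,a)$ is a $T$-module, and hence a right dual of $(M,r)$ in $\TC$. Conversely, a module which has a right dual in $\TC$ has a dual action.
\end{lem}

\begin{proof}
Apply the functors of Lemma~\ref{lem-functors} to the linear morphisms $\ev_M$ and $\coev_M$. The first two show that $a\mu_{M^\vee}$ and $aT(a)$ are dual actions for the $T^2$-premodules $(M,r\mu_M)$ and $(M,rT(r))$. These premodules are equal, so $a\mu_{M^\vee}=aT(a)$ by Lemma~\ref{lem-unique}. The other two show that $a\eta_{M^\vee}$ and $\id_{M^\vee}$ are dual actions for the $1_\cc$-premodule $(M,r\eta_M)=(M,\id_M)$, so $a\eta_{M^\vee}=\id_{M^\vee}$.

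Conversely, if $(N,b)$ is a right dual of $(M,r)$ in $\TC$, then $N$ is a right dual of $M$ in $\cc$. If $v\co N\to M^\vee$ is the isomorphism compatible with evaluations and coevaluations, then $v\,b\,T(v^{-1})$ is a dual action.
\end{proof}

\begin{exa}
Let $H$ be a finite-dimensional Hopf algebra with antipode $S$, and let $T={?}\otimes H$ on finite-dimensional vector spaces. For a right $H$-module $M$, the two defining identities of $S$ say that $(f\cdot x)(m)=f(m\cdot S(x))$ is a dual action. Lemma~\ref{lem-key} yields $f\cdot(xy)=(f\cdot x)\cdot y$, which for $M=H$ is the rule $S(xy)=S(y)S(x)$.
\end{exa}

\subsection{Proof of Theorem~\ref{thm-antipode}}
Assume (i). Let $(M,r)$ be a module and put $a=s_MT(r^\vee)$. To obtain (ii) and the formula for duals, it suffices by Lemma~\ref{lem-key} to check that $a$ is a dual action. By naturality of $s$ and $rT(r)=r\mu_M$,
\begin{equation*}
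r^\vee a=s_{TM}\,T\bigl((rT(r))^\vee\bigr)=s_{TM}\,T(\mu_M^\vee)\,T(r^\vee).
\end{equation*}
Hence, composing \eqref{ant1} for $X=M$ on the right with $T(M\otimes r^\vee)$, and using $r\eta_M=\id_M$ and \eqref{slide}, we get
\begin{equation*}
T_0T(\ev_M)=\ev_{TM}(TM\otimes r^\vee a)\,T_2(M,M^\vee)=\ev_M(r\otimes a)\,T_2(M,M^\vee).
\end{equation*}
Composing \eqref{ant2} for $X=M$ on the left with $M^\vee\otimes r$, and using the module axioms, the naturality of $T_2$ and \eqref{slide}, we get
\begin{align*}
\coev_MT_0&=(s_M\otimes r)\,T_2((TM)^\vee,M)\,T\bigl(((TM)^\vee\otimes r)\coev_{TM}\bigr)\\
&=(s_M\otimes r)\,T_2((TM)^\vee,M)\,T\bigl((r^\vee\otimes M)\coev_M\bigr)\\
&=(a\otimes r)\,T_2(M^\vee,M)\,T(\coev_M).
\end{align*}
These are \eqref{lin1} and \eqref{lin2}.

Clearly (ii) implies (iii). Assume (iii). By Lemma~\ref{lem-key}, each $FX$ has a dual action $a_X$. Put $s_X=\eta_X^\vee a_X$. By Lemma~\ref{lem-unique}, the morphisms $(Tf)^\vee$ and $\mu_X^\vee$ are linear. The first fact makes $a_X$, and hence $s_X$, natural in $X$. The second gives
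\begin{equation*}
s_{TX}T(\mu_X^\vee)=\eta_{TX}^\vee\,a_{TX}\,T(\mu_X^\vee)=\eta_{TX}^\vee\,\mu_X^\vee\,a_X=a_X.
\end{equation*}
Now write \eqref{lin1} and \eqref{lin2} for $FX$. Compose the first on the right with $T(\eta_X\otimes(TX)^\vee)$, and the second on the left with $\eta_X^\vee\otimes TX$. By \eqref{slide}, the naturality of $T_2$ and $\mu_XT(\eta_X)=\id_{TX}$, the results are \eqref{ant1} and \eqref{ant2}. This proves (i).

Lastly, if $s$ is any right antipode, the first paragraph shows that $s_{TX}T(\mu_X^\vee)$ is the unique dual action $a_X$ for $FX$. By naturality,
\begin{equation*}
\eta_X^\vee a_X=s_X\,T\bigl((\mu_XT(\eta_X))^\vee\bigr)=s_X,
\end{equation*}
so $s$ is unique. Left duals and left antipodes are right duals and right antipodes for the reversed tensor product, whence the last assertion. \qed

\begin{rem}
Anti-multiplicativity is now a consequence. Composing the two module axioms for $a_X$ with $\eta_X^\vee$ gives $s_X\mu_{(TX)^\vee}=s_XT(s_{TX})T^2(\mu_X^\vee)$ and $s_X\eta_{(TX)^\vee}=\eta_X^\vee$.
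\end{rem}

\section{Hopf modules}\label{sect-hmod}

In this section, we deduce the decomposition of Hopf modules from the existence of duals. The antipode itself does not appear again.

\subsection{Hopf modules and coinvariants}
Let $T$ be a bimonad on $\cc$. Put $C=F\un$, $\Delta=T_2(\un,\un)$ and $u=\eta_\un$. That $\mu$ is comonoidal means that $T_2(X,Y)\co F(X\otimes Y)\to FX\otimes FY$ and $T_0\co C\to\un$ are linear. Thus $(C,\Delta,T_0)$ is a coalgebra in $\TC$. That $\eta$ is comonoidal gives
\begin{equation}\label{unit}
T_2(X,\un)\,\eta_X=\eta_X\otimes u, \quad\text{and in particular}\quad \Delta u=u\otimes u.
\end{equation}

A \emph{right Hopf $T$-module} is a right $C$-comodule in $\TC$. Explicitly, it is a module $(M,r)$ with a linear morphism $\rho\co M\to M\otimes C$ such that
\begin{equation*}
(\rho\otimes C)\rho=(M\otimes\Delta)\rho \quad\text{and}\quad (M\otimes T_0)\rho=\id_M.
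\end{equation*}
Morphisms of Hopf modules are the linear morphisms commuting with $\rho$. If such a morphism is invertible in $\cc$, its inverse is again a morphism of Hopf modules. The axioms of a comonoidal functor show that
\begin{equation*}
\widetilde{F}X=\bigl(TX,\mu_X,T_2(X,\un)\bigr),\qquad \widetilde{F}f=T(f)
\end{equation*}
defines a functor from $\cc$ to right Hopf $T$-modules.

The \emph{coinvariant part} of $(M,r,\rho)$, if it exists, is the equalizer $i\co M^{\coT}\to M$ in $\cc$ of the pair $(\rho,M\otimes u)$. It is \emph{preserved by $T$} if $T(i)$ is an equalizer of $(T(\rho),T(M\otimes u))$. A functor is \emph{conservative} if it reflects isomorphisms.

\subsection{Decomposition of Hopf modules}

\begin{thm}[Brugui\`eres and Virelizier]\label{thm-decomp}
Let $T$ be a right Hopf monad on a right autonomous category, and let $(M,r,\rho)$ be a right Hopf $T$-module with a coinvariant part $i\co M^{\coT}\to M$. Then
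\begin{equation*}
\varphi_M=r\,T(i)\co\widetilde{F}(M^{\coT})\to(M,r,\rho)
\end{equation*}
is a morphism of Hopf modules. It is an isomorphism if and only if $T$ preserves the coinvariant part.
\end{thm}

\begin{thm}[Brugui\`eres and Virelizier]\label{thm-equiv}
Let $T$ be a right Hopf monad on a right autonomous category. Assume that every right Hopf $T$-module has a coinvariant part and that $T$ preserves it. Then $\widetilde{F}$ is an equivalence of categories if and only if $T$ is conservative.
\end{thm}

The `only if' part of Theorem~\ref{thm-decomp} is not stated in \cite{BV}; the proof gives it at no cost.

\subsection{Proof of Theorem~\ref{thm-decomp}}
For a module $M$, let $h_M\co FM\to M\otimes C$ be the unique linear morphism with $h_M\eta_M=M\otimes u$, given by \eqref{free}.

\begin{lem}\label{lem-free}
If $T$ is a right Hopf monad, then $h_M$ is an isomorphism for every module $M$.
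\end{lem}

\begin{proof}
By Theorem~\ref{thm-antipode}, $M$ has a right dual $M^\vee$ in $\TC$, with structure morphisms $\ev_M$ and $\coev_M$. For any module $P$, we have bijections
\begin{equation*}
\Hom_T(M\otimes C,P)\cong\Hom_T(F\un,M^\vee\otimes P)\cong\Hom_\cc(\un,M^\vee\otimes P)\cong\Hom_\cc(M,P)
\end{equation*}
given by \eqref{transpose} in $\TC$, by \eqref{free}, and by \eqref{transpose} in $\cc$. They send $g$ successively to $(M^\vee\otimes g)(\coev_M\otimes C)$, to $(M^\vee\otimes g(M\otimes u))\coev_M$, and to $g(M\otimes u)=gh_M\eta_M$. By \eqref{free}, the map $g\mapsto gh_M$ is therefore a bijection onto $\Hom_T(FM,P)$, and the Yoneda lemma applies.
\end{proof}

Now let $(M,r,\rho)$ be as in the theorem. Write $N=M^{\coT}$ and $\varphi=\varphi_M$, so that $\varphi\co FN\to M$ is linear and $\varphi\eta_N=i$. Consider the diagram
\begin{equation*}
\xymatrix@C=4.5em{
TN \ar[r]^-{T(i)} \ar[d]_{\varphi}
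& TM \ar@<2.5pt>[r]^-{T(\rho)} \ar@<-2.5pt>[r]_-{T(M\otimes u)} \ar[d]_{h_M}
& T(M\otimes C) \ar[d]^{h_{M\otimes C}}\\
M \ar[r]^-{\rho}
& M\otimes C \ar@<2.5pt>[r]^-{\rho\otimes C} \ar@<-2.5pt>[r]_-{M\otimes\Delta}
& M\otimes C\otimes C.}
\end{equation*}
All its arrows are linear and its top row consists of free modules. By \eqref{free}, each equality below can thus be tested after composition with $\eta$. We record the common value of the two composites, computed from $\rho i=i\otimes u$ and \eqref{unit}:
\begin{align*}
h_M\,T(i)=\rho\,\varphi&=(\varphi\otimes C)\,T_2(N,\un) && \text{(value $i\otimes u$)},\\
h_{M\otimes C}\,T(\rho)&=(\rho\otimes C)\,h_M && \text{(value $\rho\otimes u$)},\\
h_{M\otimes C}\,T(M\otimes u)&=(M\otimes\Delta)\,h_M && \text{(value $M\otimes u\otimes u$)}.
\end{align*}
So the three squares commute, and $\varphi$ is a morphism of Hopf modules.

The bottom row is an equalizer in $\cc$. Indeed, $\rho$ equalizes the pair and has the retraction $M\otimes T_0$; and if $(\rho\otimes C)f=(M\otimes\Delta)f$, composing with $M\otimes C\otimes T_0$ gives $\rho(M\otimes T_0)f=f$.

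By Lemma~\ref{lem-free}, $h_M$ and $h_{M\otimes C}$ are invertible. Hence $T(i)$ is an equalizer of the top pair if and only if $h_MT(i)=\rho\varphi$ is an equalizer of the bottom pair. Since $\rho$ is one, this holds if and only if $\varphi$ is invertible. \qed

\subsection{Proof of Theorem~\ref{thm-equiv}}
The functor $T$ is $\widetilde{F}$ followed by the forgetful functor, which is conservative. So $T$ is conservative if $\widetilde{F}$ is an equivalence.

Conversely, assume that $T$ is conservative. By the universal property of equalizers, $M\mapsto M^{\coT}$ is a functor and $i$ is natural. By Theorem~\ref{thm-decomp}, $\varphi_M\co\widetilde{F}(M^{\coT})\to M$ is then a natural isomorphism. By \eqref{unit}, $\eta_X=i\,j_X$ for a unique $j_X\co X\to(\widetilde{F}X)^{\coT}$, which is natural in $X$. We have
\begin{equation*}
\varphi_{\widetilde{F}X}\,T(j_X)=\mu_X\,T(\eta_X)=\id_{TX}.
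\end{equation*}
Therefore $T(j_X)$ is invertible, and so is $j_X$. Thus $M\mapsto M^{\coT}$ is quasi-inverse to $\widetilde{F}$. \qed

\begin{rem}
The morphism $h_M$ equals $(r\otimes C)T_2(M,\un)$, the right Hopf operator of \cite{BLV} at $(M,\un)$. Duals were used in this section only to invert it. So the two proofs apply unchanged, on any monoidal category, to the right pre-Hopf monads of \cite{BLV}, which are the bimonads for which every $h_M$ is invertible.
\end{rem}

\section{Applications}\label{sect-appl}

In this section, we recover two more results of \cite{BV} from Theorem~\ref{thm-antipode} and Lemma~\ref{lem-free}.

\subsection{Monoidal adjunctions}
Let $U\co\dd\to\cc$ be a strong monoidal functor with a left adjoint $G$. It is a standard consequence of doctrinal adjunction \cite{Kel} that $T=UG$ is a bimonad, and that the comparison functor $K\co\dd\to\TC$, which satisfies $KG=F$, is strong monoidal; see \cite[Section~2.5]{BLV}.

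\begin{cor}[{\cite[Theorem~9.1]{BV}}]
If $\cc$ and $\dd$ are right autonomous, then $UG$ is a right Hopf monad.
\end{cor}

\begin{proof}
Strong monoidal functors preserve duals, so every free module $FX=K(GX)$ has a right dual. Apply Theorem~\ref{thm-antipode}.
\end{proof}

\subsection{Maschke's theorem}

\begin{cor}[{\cite[Theorem~6.5]{BV}}]
For a right Hopf monad $T$ on a right autonomous category, the following are equivalent:
\begin{enumerate}\labeli
\item for every module $(M,r)$, the action $r\co FM\to M$ has a linear section;
\item such sections can be chosen naturally in $(M,r)$;
\item there is a linear morphism $\Lambda\co\un\to C$ with $T_0\Lambda=\id_\un$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (ii) implies (i), and (iii) is (i) for the unit module. Assume (iii). Composing with $\eta_M$ shows that $h_M$ is natural in the module $M$ and that $(M\otimes T_0)h_M=r$. Hence $h_M^{-1}(M\otimes\Lambda)$ is a natural linear section of $r$.
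\end{proof}

\begin{thebibliography}{FHM03}

\bibitem[AR94]{AR}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser., vol.~189, Cambridge University Press, 1994.

\bibitem[AC12]{AC}
M.~Aguiar and S.~U. Chase, \emph{Generalized Hopf modules for bimonads}, arXiv:1212.3539.

\bibitem[BLV11]{BLV}
A.~Brugui\`eres, S.~Lack, and A.~Virelizier, \emph{Hopf monads on monoidal categories}, Adv. Math. \textbf{227} (2011), 745--800; arXiv:1003.1920.

\bibitem[BV07]{BV}
A.~Brugui\`eres and A.~Virelizier, \emph{Hopf monads}, Adv. Math. \textbf{215} (2007), 679--733; arXiv:math/0604180.

\bibitem[FHM03]{FHM}
H.~Fausk, P.~Hu, and J.~P. May, \emph{Isomorphisms between left and right adjoints}, Theory Appl. Categ. \textbf{11} (2003), 107--131.

\bibitem[Kel74]{Kel}
G.~M. Kelly, \emph{Doctrinal adjunction}, Category Seminar (Sydney, 1972/1973), Lecture Notes in Math., vol.~420, Springer, 1974, pp.~257--280.

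\bibitem[Mac98]{ML}
S.~Mac~Lane, \emph{Categories for the working mathematician}, second ed., Springer, 1998.

\bibitem[MW10]{MW}
B.~Mesablishvili and R.~Wisbauer, \emph{Notes on bimonads and Hopf monads}, arXiv:1010.3628.

\bibitem[Moe02]{Moer}
I.~Moerdijk, \emph{Monads on tensor categories}, J. Pure Appl. Algebra \textbf{168} (2002), 189--208.

\bibitem[Wil08]{Wil}
S.~Willerton, \emph{A diagrammatic approach to Hopf monads}, arXiv:0807.0658.

\end{thebibliography}

\end{document}
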